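# Exact coherence length of an interacting gas of dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the long-distance one-body density matrix of a uniform one-dimensional Bose gas whose classical field is a random multi-soliton solution of the Gross-Pitaevskii equation. We prove that it decays exponentially, at a time-independent rate given by one integral equation that includes the soliton interactions to all orders. The result covers deep solitons at spacings down to about twenty healing lengths, and sufficiently shallow solitons at any degree of overlap. Interactions shorten the coherence length in the first case, and can lengthen it by an arbitrarily large factor in the second. For this gas, an exact relation takes the place of the match between soliton spacing and coherence length seen in cooling simulations.

---

A cold one-dimensional (1D) Bose gas has a smooth density but is phase ordered only over a finite length $l_\phi$. Its one-body density matrix behaves at large distance as

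$$|G(x)|\sim e^{-x/l_\phi}. \tag{1}$$

In equilibrium this decay comes from long-wavelength thermal fluctuations [1]. A rapidly cooled gas also loses coherence through the Kibble-Zurek mechanism, which leaves behind dark solitons, each carrying a phase jump [2].

Witkowska, Deuar, Gajda and Rzążewski connected the two pictures in simulations of evaporative cooling [3]. They found that the mean soliton spacing $d$ after the ramp is close to the final domain width $l_{1/2}=l_\phi\ln2$. Solitons were later seen in equilibrium too [4]. The closest analytical result we know is that of Schmidt *et al.* [5], who multiplied independent one-soliton profiles and obtained

$$1/l_\phi=(2/d)\,\overline{(1-v^2)}, \tag{2}$$

with $v$ the soliton velocity in units of the sound speed. As they point out, such a product neglects collisions and does not solve the field equation.

For interacting soliton gases the density of states is well understood [6], and fluctuations of conserved quantities have been predicted from the thermodynamic Bethe ansatz (TBA) [7]. Recent rigorous work treats deterministic dark-soliton gases [8] and soliton positions in the Korteweg-de Vries gas [9]. TBA equations with a complex source give thermal correlation lengths in the quantum gas [10]. They also arise for phase-counting operators in ballistic fluctuation theory [11], and our equation has the form that this theory suggests. A multi-soliton field, however, is not a pure phase-counting operator, since its dips deform and overlap.

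Here we prove the relation between soliton content and $l_\phi$ for exact solutions, without hydrodynamic or Bethe-ansatz assumptions. Equation (2) is its lowest order in density.

We use units in which the background density, healing length $\xi$ and sound speed are one:

$$i\partial_t\psi=-\tfrac12\partial_x^2\psi+(|\psi|^2-1)\psi. \tag{3}$$

A soliton of rapidity $\theta$ has velocity $v$, inverse width $k$ and phase factor $w$, with $|w|=1$. Pairs interact through a kernel $J$:

$$v=\tanh\theta,\quad k=2\,\mathrm{sech}\,\theta,\quad w=(v-ik/2)^2,\quad J(\theta)=2\ln\coth\frac{|\theta|}2 . \tag{4}$$

We write $J_\theta(\beta)=J(\beta-\theta)$, and $*$ for convolution. The expansion $J=4\sum_{m\,\rm odd}e^{-m|\theta|}/m$ shows that $J$ is a positive definite kernel with $\int J=\pi^2$. Also, $e^{pJ}-1$ is integrable for $p<1/2$.

Given solitons $(\theta_j,x_j)$ and a function $a(\theta)$, define a probability on finite subsets $S$ of the solitons, and an average over it:

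$$P_a(S)\propto\exp\Big[\sum_{j\in S}\big(a(\theta_j)-k_jx_j\big)-\sum_{i<j\in S}J(\theta_i-\theta_j)\Big],\qquad \psi[a]=\Big\langle\prod_{j\in S}w_j\Big\rangle_a . \tag{5}$$

Then $\psi(x,t)=\psi[k(x-vt)]$ is the multi-soliton solution of (3) in Hirota's form [12]. The set $S$ represents the solitons to the left of $x$.

We take the $(\theta_j,x_j)$ to be Poisson distributed on $x_j>0$, with a bounded, compactly supported density $\varrho(\theta)$. The ensemble average is denoted by $E$. Since $J\ge0$, soliton $j$ belongs to $S$ with probability at most $\sigma(a(\theta_j)-k_jx_j)$, where $\sigma(z)=1/(1+e^{-z})$. Solitons far to the right therefore have exponentially little effect, and the half-line is the limit of long finite boxes. In the bulk,

$$G(x)=\lim_{X\to\infty}G_X(x),\qquad G_X(x)=E\,\psi^*(X,t)\,\psi(X+x,t). \tag{6}$$

Interactions displace the dips from the points $x_j$. The true soliton density therefore differs from $\varrho$, and is given in Eq. (26).

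Let $n=\varrho/k$, and let $\kappa$ be the minimum of $k$ on the support of $\varrho$. Our main result is the following.

*Under either condition below, the limit (6) exists, is independent of time, and satisfies*

$$G(x)=A\,e^{-\lambda x}+O(e^{-\mu x}),\qquad \mu>\mathrm{Re}\,\lambda, \tag{7}$$

*where*

$$\boxed{\ \lambda=\int\varrho\,(1-we^{-\chi})\,d\theta,\qquad \chi=J*\big[n\,(we^{-\chi}-1)\big].\ } \tag{8}$$

*(I) For some $B\ge1$,*

$$\varrho\le B\kappa,\qquad \int\varrho\le B\kappa,\qquad \varepsilon\equiv\frac1\kappa\int\varrho\,|w-1|\le\varepsilon_B, \tag{9}$$

*where $\varepsilon_B>0$ depends only on $B$. Here $\chi$ is the solution near zero, and $A\to1$ as $\varepsilon\to0$.*

*(II) The density obeys $\varrho\le\varrho_0$. With $\theta_0$ the largest $|\theta|$ in its support, put*

$$q_p=\frac{\varrho_0}{\kappa}\int_{-\theta_0}^{\theta_0}\frac{e^{pJ}-1}{p}\,d\theta,\qquad q_0=\lim_{p\to0}q_p . \tag{10}$$

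*For some $0<p<1/2$ and $\chi_0>0$,*

$$q_0(1+e^{\chi_0})<\chi_0,\qquad q_pe^{\chi_0}<1,\qquad (1+e^{\chi_0})\int\varrho<\mu\equiv p\kappa(1-q_p)^2. \tag{11}$$

*Here $\chi$ is the unique solution with $|\chi|\le\chi_0$. Among the densities $s\varrho$ with $0<s\le1$, at most finitely many have $A=0$.*

Whenever $A\ne0$, the coherence length is exactly $l_\phi=1/\mathrm{Re}\,\lambda$. Condition (I) asks that little phase accumulate, on average, over the width of the broadest soliton. It allows any amount of overlap, as well as mixtures of many shallow and a few deep solitons. Condition (II) gives explicit numbers.

Let us turn to the proof, which is done at $t=0$ until its last step. Positive constants $C,c$ depend only on $B$ in case (I), and on the numbers in (10) and (11) in case (II). We put

$$\tilde n=nwe^{-\chi},\qquad \delta=\tilde n-n,\qquad \nu=\varrho/\kappa\ge n,$$

so that $\chi=J*\delta$ and $\lambda=-\int k\delta$. The operator $\varphi\mapsto J*(n\varphi)$ is written $Jn$, and $\|\cdot\|$ is the norm of $L^2(\nu\,d\theta)$.

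We first check that (8) has a solution. In case (II), the map defining $\chi$ is a contraction of the ball $|\chi|\le\chi_0$. In case (I), $Jn$ is positive on $L^2(n\,d\theta)$ and maps this space boundedly into $L^\infty$. Hence $(1+Jn)^{-1}=1-Jn(1+Jn)^{-1}$ has norm at most $C$ on both $L^\infty$ and $L^2(\nu\,d\theta)$. Rewrite the equation as

$$(1+Jn)\chi=Jn\big[(w-1)e^{-\chi}+e^{-\chi}-1+\chi\big].$$

The Cauchy-Schwarz inequality gives $Jn|w-1|\le C\sqrt\varepsilon$. For small $\varepsilon$ we thus have a contraction on a ball of radius $C\sqrt\varepsilon$. It follows that $|\chi|$, $\int|\delta|$ and $|\lambda|/\kappa$ are all at most $C\sqrt\varepsilon$.

The first step is to derive equations for $G[a,a']=E\,\psi^*[a]\psi[a']$ by inserting one more soliton. Give it rapidity $\theta$ and let $y$ be its value of $k_jx_j$. Splitting (5) according to whether it lies in $S$ gives the new field exactly:

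$$\psi^+[a]=\psi[a]+\sigma(u-y)\big(w\,\psi[a-J_\theta]-\psi[a]\big). \tag{12}$$

Here

$$u=a(\theta)-\ell_\theta[a],\qquad \ell_\theta[a]=-\ln\langle e^{-J_\theta(S)}\rangle_a\ge0,\qquad J_\theta(S)=\sum_{j\in S}J_\theta(\theta_j).$$

We write $u'$ for the same quantity with $a'$.

Differentiating with respect to $a$ in a direction $\varphi$ acts on $\psi$ as $-\sum_j\varphi(\theta_j)\partial_{y_j}$. By Mecke's formula [13], the mean of a sum over Poisson points is the integral $\int n\,d\theta\int_0^\infty dy$ of the mean with one point added. Differentiation under $E$ is allowed because $\sum_j|\varphi(\theta_j)|\sigma(a(\theta_j)-y_j)$ has a finite mean. Varying both arguments, or only $a'$, gives respectively

$$\partial_\varphi G=\int n\varphi\,\big\{G[a-J_\theta,a'-J_\theta]-G[a,a']+r_0\big\}\,d\theta, \tag{13a}$$

$$\partial'_\varphi G=\int n\varphi\,\big\{w\,G[a,a'-J_\theta]-G[a,a']+r_1\big\}\,d\theta. \tag{13b}$$

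In (13a) the integrand is a total derivative in $y$, and we use (12) at $y=0$. In (13b) we insert (12) in both factors. As $|\psi|\le1$, the remainders obey

$$\begin{aligned}|r_0|&\le2E[\sigma(-u)+\sigma(-u')],\\ |r_1|&\le E\Big[2\sigma(-u')+4\int\sigma'(u'-y)\,\sigma(u-y)\,dy\Big]\le9E\min\big(1,e^{p(a(\theta)-u')}\big).\end{aligned} \tag{14}$$

The last bound holds for $a(\theta)\ge0$ and $p\le1/2$. It uses $u\le a(\theta)$, $\sigma(z)\le e^{pz}$ and $\int\sigma'(z)e^{pz}dz=\pi p/\sin\pi p$.

The second step is to show that the remainders are small, which requires an upper bound on $\ell_\theta$. Let $a\le kx$, and let $\theta$ lie in the support of $\varrho$. Jensen's inequality gives $\ell_\theta\le\sum_jJ_\theta(\theta_j)\,\sigma(k_j(x-x_j))$. In case (II), the Poisson generating functional and the inequality $e^{pJ\sigma}-1\le\sigma\,(e^{pJ}-1)$ then yield

$$E\,e^{p\ell_\theta[a]}\le\exp\int n\,(e^{pJ_\theta}-1)\ln(1+e^{kx})\le2e^{pq_p\kappa x}. \tag{15}$$

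This estimate is too weak for a dense gas. In case (I) we prove instead that

$$\mathrm{Prob}\big\{\ell_\theta[a]>(1-c)\,k(\theta)x\big\}\le Ce^{-c\kappa x}. \tag{16}$$

Put $\tau=\kappa x$, which we may assume large. Let $Q=\pi^2B$, so that $\int\varrho J_\theta\le Qk(\theta)$. Define $g_i=(8Q)^{-i}$ and $I=\lceil8Q\rceil$, and take $\eta>0$ small, depending only on $B$. Call a set $S$ admissible if every $j\in S$ satisfies

$$V_j\equiv\sum_{i\in S\setminus j}J(\theta_i-\theta_j)\le k_j\big[(1+\eta)x-x_j\big]. \tag{17}$$

Given the rest of $S$, soliton $j$ is present with probability at most $e^{k_j(x-x_j)-V_j}$. It is therefore present and violates (17) with probability at most $\min(e^{-\eta k_jx},e^{k_j(x-x_j)})$. The sum over $j$ has mean at most $B(2\tau+1)e^{-\eta\tau}$. Outside an event of probability $Ce^{-c\tau}$, admissible sets thus carry at least half the weight of $P_a$. Then $\ell_\theta\le\ln2+\max J_\theta(S)$, with the maximum over admissible sets.

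Admissible sets contain only solitons with $x_j\le2x$. We apply Chernoff's bound to Poisson sums over these solitons, using $\varrho\le B\kappa$ and the integrability of $e^{J/4}-1$. For large constants $H$ and $h$, the following hold outside an event of probability $Ce^{-c\tau}$.

(a) There are at most $4B\tau$ such solitons, and each contributes at most $\eta\tau$ to $J_\theta$.

(b) Those with $|\theta_j-\theta|>H$ together contribute at most $\eta\tau$.

(c) For every $j$, we have $\sum_{i\ne j}\big(J(\theta_i-\theta_j)-h\big)_+\le\eta\tau$. The union over $j$ costs a factor $2B\tau$ by Mecke's formula.

Remove the solitons in (b) from $S$, which keeps it admissible. Divide $[\theta-H,\theta+H]$ into a fixed large number $M$ of equal cells. The functions $\min(J,h)$ and $\ln k$ are Lipschitz. So by (a) and (c), each occupied cell has a number $g$ such that its members satisfy

$$1-V_j/(k_jx)=g+O(\eta).$$

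By (17), they also satisfy $x_j\le(g+C_0\eta)x$. Here $C_0$ and the constants in $O(\eta)$ are independent of $\eta$, $H$, $h$ and $M$. One more Chernoff bound gives the following, for all cells and all levels $z=g_i+C_0\eta$ with $i\le I+1$.

(d) The solitons in a cell with $x_j\le zx$ contribute at most $zx\int_{\rm cell}\varrho J_\theta+\eta\tau/M$ to $J_\theta$.

The classes of cells with $g_{i+1}<g\le g_i$, for $i=0,\dots,I$, are disjoint. For some $i$, the integral of $\varrho J_\theta$ over the class is therefore at most $k(\theta)/8$. By (d), all cells with $g\le g_i$ together contribute at most

$$\big[g_i/8+Qg_{i+1}+O(\eta)\big]k(\theta)x=\big[g_i/4+O(\eta)\big]k(\theta)x .$$

The remaining solitons form a set $S'$ on which $V_j\le k_jx'$, where $x'=(1-g_i+O(\eta))x\ge0$. We claim that this bound extends to every rapidity:

$$J_\theta(S')\le k(\theta)x'+2\ln\Big(1+2\sum_{j\in S'}e^{J_\theta(\theta_j)/2}\Big). \tag{18}$$

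This is a discrete maximum principle. It rests on $J$ being a Green function, a fact also exploited in [9,14].

To prove it, use the variable $z=e^\theta$ in the right half-plane. There $F=e^{-x'k/2}=\exp[-2x'/(z+1/z)]$ is analytic, with $|F|\le1$. Let $b_j=(z-z_j)/(z+z_j)$, so that $|b_j|=e^{-J_\theta(\theta_j)/2}$ for real $\theta$. The numbers $c_j=F(z_j)/\prod_{i\ne j}b_i(z_j)$ have modulus at most one, by hypothesis. The function $F/\prod_jb_j-\sum_jc_j/b_j$ has no poles and is bounded by $1+|S'|$ at the boundary, hence everywhere. This gives (18).

Adding the two contributions and using (a) and (b), we find

$$J_\theta(S)\le\big[1-3g_i/4+O(\eta)\big]k(\theta)x+O(\ln\tau).$$

Choosing $\eta$ small compared with $g_I$ proves (16).

The third step is to solve Eqs. (13). Let $\zeta$ be a nonnegative combination of a constant and finitely many $J_\theta$. Consider the two functions

$$U(\zeta)=G[kX-\zeta,\;k(X+x)-\zeta],\qquad U(\zeta)=e^{\int\delta\zeta}\,G[kX,\;k(X+x)-\zeta].$$

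Since $\int\delta J_\theta=\chi(\theta)$, Eq. (8) brings both to the same form, provided we read $\delta=0$ and $\tilde n=n$ for the first:

$$-\partial_\varphi U(\zeta)=\int\tilde n\varphi\,\big[W(\zeta,\theta)+r(\zeta,\theta)\big]d\theta,\qquad W(\zeta,\theta)=U(\zeta+J_\theta)-U(\zeta). \tag{19}$$

From (14)–(16),

$$|U|\le|e^{\int\delta\zeta}|,\qquad |r|\le C\,|e^{\int\delta\zeta}|\,e^{p\zeta(\theta)-T}. \tag{20}$$

Here $T=T_0$ for the first function and $T=T_1$ for the second. In case (II),

$$T_0=p\kappa(1-q_p)X,\qquad T_1=p\kappa\,[x-q_p(X+x)].$$

In case (I) we take $p=1/8$. Then $T_0=c\kappa X$, and $T_1=c\kappa x$ as long as $X\le c_1x$ for a small constant $c_1$. We will show that

$$\int k|\tilde n|\,\big|W(0,\theta)+r(0,\theta)\big|\,d\theta\le C\kappa\,e^{-c_2T}, \tag{21}$$

with $c_2>0$, and $c_2=1$ in case (II). The starting point is (19) integrated along the direction $J_\theta$:

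$$W(\zeta,\theta)=-\int_0^1ds\int d\beta\;\tilde n(\beta)J(\theta-\beta)\,[W+r](\zeta+sJ_\theta,\beta). \tag{22}$$

In case (II) we iterate (22). Each term is an integral over a chain of rapidities $\beta_0=\theta,\beta_1,\dots,\beta_m$, ending in $r(\sum_{i<m}s_iJ_{\beta_i},\beta_m)$. Fix $\beta_m$, insert (20), and integrate over $\beta_0,\beta_1,\dots$ in turn. Apart from an overall factor $C\kappa$, each integration costs at most

$$e^{\chi_0}\frac{\varrho_0}{\kappa}\int_0^1ds\int_{-\theta_0}^{\theta_0}d\beta_i\;J(\beta_i-\beta_{i+1})\,e^{psJ(\beta_i-\beta_m)}\le e^{\chi_0}q_p<1 .$$

To see this, expand the exponential and apply Hölder's inequality to each term, noting that $J$ is even and decreasing in $|\theta|$. The series is thus geometric. The leftover term containing $W$ is $O((e^{\chi_0}q_0)^m)$ and tends to zero. This proves (21).

In case (I) that series may diverge, so we use positivity. Add $J\tilde nW(\zeta,\cdot)$ to both sides of (22). For small $\varepsilon$, the operator $1+J\tilde n$ is close to $1+Jn$ and has a bounded inverse. Cauchy-Schwarz then gives

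$$\|W(\zeta)\|^2\le C\int_0^1\!ds\iint\nu(\theta)\nu(\beta)\Big[|W(\zeta+sJ_\theta,\beta)-W(\zeta,\beta)|^2+|r(\zeta+sJ_\theta,\beta)|^2\Big]d\theta\,d\beta .$$

Fix $\beta$ and put $Y=W(\cdot,\beta)$. This function again obeys (19), with remainder $r(\zeta+J_\beta,\cdot)-r(\zeta,\cdot)$. Define

$$D_\varphi Y(\zeta)=\int\tilde n(\gamma)\varphi(\gamma)\,[Y(\zeta+J_\gamma)-Y(\zeta)]\,d\gamma,$$

and write $\doteq$ for equality up to integrals of that remainder. Integrating along $J_\theta$, and along the constant function up to a value $L$, gives

$$Y(\zeta+sJ_\theta)-Y(\zeta)\doteq-\int_0^sD_{J_\theta}Y(\zeta+s'J_\theta)\,ds',\qquad Y(\zeta)\doteq e^{LD_1}Y(\zeta+L).$$

The exponential is a Poisson average. Let $\gamma_i$ be auxiliary Poisson points of density $Ln$, with average $E'$, and let $Z=e^{-L\int\delta}\prod_i(\tilde n/n)(\gamma_i)$. Expanding the exponential shows that

$$D_\varphi e^{LD_1}Y(\zeta)=E'\Big[Z\,\Big(\frac1L\sum_i\varphi(\gamma_i)-\int\tilde n\varphi\Big)\,Y\Big(\zeta+\sum_iJ_{\gamma_i}\Big)\Big]. \tag{23}$$

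Take $\varphi=J_\theta$. For $\delta=0$, the weight multiplying $Y$ has mean square $L^{-1}\int nJ_\theta^2\le C/L$. In general, weighting by $|Z|^2$ changes the Poisson density to $Ln|e^{-2\chi}|$ and multiplies the average by $e^{O(L\sqrt\varepsilon)}$. So the bound $C/L$ persists for small $\varepsilon$ at fixed $L$.

Combining these relations with Cauchy-Schwarz, we obtain

$$\|W(\zeta)\|^2\le\int\Pi(d\zeta')\,\|W(\zeta+\zeta')\|^2+\int\Pi'(d\zeta')\,\|r(\zeta+\zeta')\|^2. \tag{24}$$

Here $\Pi$ averages over $\zeta'=sJ_\theta+L+\sum_iJ_{\gamma_i}$ with weight $(C/L)\,ds\,\nu(\theta)d\theta\,E'$. The finite measure $\Pi'$ is a sum of terms of the same form, with $L$ replaced by values in $[0,L]$. These terms contain at most two further shifts $J_\beta$ and $J_\gamma$, integrated against $\nu$.

Choose $L$ large and then $\varepsilon_B$ small, so that $\int\Pi(d\zeta')|e^{2\int\delta\zeta'}|\le1/2$. Because $e^{J/4}-1$ is integrable, there is a constant $K\ge2$, depending only on $B$, such that

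$$\sup_\gamma\int(\Pi+\Pi')(d\zeta')\,|e^{2\int\delta\zeta'}|\,e^{2p\zeta'(\gamma)}\le K .$$

Iterating (24) $m$ times and using (20) gives $\|W(0)\|^2\le C2^{-m}+CK^me^{-2T}$. The choice $m=\lfloor T/\ln K\rfloor$ proves (21).

The last step is to integrate. Taking $\varphi=k$ in (19) and using (21),

$$|\partial_XG_X|\le C\kappa\,e^{-c_2T_0},\qquad |\partial_xG_X+\lambda G_X|\le C\kappa\,e^{-c_2T_1}. \tag{25}$$

The first bound shows that the limit (6) exists. At time $t$, both arguments of $G$ acquire the bounded term $-kvt$, which changes only the constant in (20). Taking $\varphi=-kv$ then gives $\partial_tG_X\to0$, uniformly on bounded time intervals. Hence $G$ is independent of time.

Now set $\Gamma(x)=G_{c_1x}(x)$, with $c_1=1-q_p$ in case (II). By (25),

$$|G-\Gamma|\le Ce^{-\mu x},\qquad |\Gamma'+\lambda\Gamma|\le C\kappa\,e^{-\mu x}.$$

In case (II), $\mu$ is given by (11) and exceeds $|\lambda|$ by assumption. In case (I), $\mu=c\kappa$ exceeds $2|\lambda|$ for small $\varepsilon$. So $e^{\lambda x}\Gamma(x)$ converges to a limit $A$ at the rate $\mu-\mathrm{Re}\,\lambda$, which is (7). The bound on the probability that $j\in S$ gives $|\Gamma(x)-1|\le C\varepsilon(1+\kappa x)$. Hence $A\to1$ as $\varepsilon\to0$.

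It remains to count the zeros of $A$ in case (II). Replace $\varrho$ by $s\varrho$, and drop the solitons with $x_j>3x$ from $\Gamma$, at a cost $O(e^{-\kappa x})$. Then $e^{\lambda x}\Gamma(x)$ is analytic in a disc $|s|<s_0$ with $s_0>1$, and is bounded there by $e^{Cx}$. Its increments between consecutive integers $x$ are exponentially small for real $0<s<s_0$. By the two-constants theorem [15], they remain so in a complex neighbourhood of each such $s$. Thus $A(s)$ is real analytic, and it tends to one as $s\to0$. It has finitely many zeros in $(0,1]$, and the proof is complete.

Let us now express the result through the soliton spacing. The proof used only $|w|=1$, so we may replace $w$ by $e^{is\varphi(\theta)/x}$ with $\varphi$ real and bounded. For any $\varrho$, condition (I) then holds at large $x$. Linearising (8) and integrating (25) at $X=0$ gives $G_0(x)\to\exp(is\int f\varphi)$, where

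$$f=\varrho-n\,(J*f),\qquad 1/d=\int f . \tag{26}$$

Up to a vanishing boundary term, $G_0(x)$ is the characteristic function of $x^{-1}\sum_{j\in S}\varphi(\theta_j)$ at the point $x$. So $f$ is the true density of solitons, and $0\le f\le\varrho$. Equation (26) is the known dispersion relation of a soliton gas [6]. Together with (8), it gives $l_\phi$ in terms of the number and speeds of the solitons.

Consider first deep solitons, as in the Kibble-Zurek picture. Take $\varrho$ constant for $|v|\le1/2$, with $\int\varrho\le1/17$. Then $\kappa=\sqrt3$, and the inequality $\coth z\le1/z+z/3$ gives $q_0<0.157$ and $q_{1/4}<0.39$. Conditions (11) hold with $p=1/4$ and $\chi_0=0.4$, since $\mu>0.16$ while $(1+e^{\chi_0})/17<0.15$. As $f\ge(1-q_0)\varrho$, this family covers every spacing $d\ge21\xi$. For comparison, the parameters of [3] correspond roughly to $d=14\xi$ to $37\xi$ for ramp times from 75 to 200.

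Expanding (8) and (26) in the density, and using $1-w=k(k/2+iv)$, we find

$$\frac1{l_\phi}=\frac12\int fk^2\,d\theta+\iint ff'\,J(\theta-\theta')\,k'\Big(\frac{kk'}4-vv'\Big)d\theta\,d\theta'+O(d^{-3}), \tag{27}$$

where primes refer to $\theta'$. The first term is (2). The second is positive when all speeds are below $1/\sqrt2$, so interactions between deep solitons shorten the coherence length. In the example above, the first term is $1.82/d$ and the second is about $7\xi/d^2$. This is a correction of nearly 20% at $d=21\xi$.

Consider next shallow, overlapping solitons, for which the phase varies smoothly. Put $n(\theta)=n_0(\theta-\theta_1)$, with any fixed bounded profile $n_0$ of compact support. Condition (I) holds for large $\theta_1$, and $w=e^{i\Delta}$ with $\Delta=-k+O(k^3)$. Expanding (8) to second order in $\Delta$ gives

$$\lambda=-i\int f\Delta+\frac12\int f\,\big[(1+Jn)^{-1}\Delta\big]^2+\dots,$$

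whose second term has the form of the TBA covariance [7]. Since $(1+Jn)^{-1}k=kf/\varrho$,

$$\frac1{l_\phi}=\frac12\int fk^2\Big(\frac f\varrho\Big)^2d\theta\;\big[1+O(\kappa)\big]. \tag{28}$$

Each soliton's contribution to (2) is reduced by $(f/\varrho)^2$, the square of the fraction of space left free for it.

This reduction can be arbitrarily strong. Let $n_0=R$ on a fixed interval. By (26), $f$ minimises $\int[f^2/n+f\,(J*f)-2kf]$, and the minimum is $m(R)=-\int kf$. This value decreases with $R$ and is bounded, because $J*f\le k$ on the interval. Hence $\frac12\int f^2/n\le m(R)-m(2R)\to0$ as $R\to\infty$. The integral in (28) is at most $\int kf^2/n$ and tends to zero, while $\int fk^2$ stays bounded away from zero. Taking $\theta_1$ large enough for each $R$, the true $l_\phi$ exceeds the prediction (2) by any chosen factor.

We can now compare with the match $l_{1/2}\approx d$ of [3]. Even in a dilute soliton gas, it requires a mean relative depth $\overline{1-v^2}\approx\frac12\ln2$. Equations (27) and (28) show that at finite density the ratio $l_{1/2}/d$ also depends on the packing, and can move in either direction.

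Our result concerns the uniform, integrable gas made of solitons alone, with random position parameters. It does not derive this ensemble from a cooling ramp, nor describe the slow thermalisation in a trap. It also leaves open deep solitons only a few healing lengths apart, and we have not computed the threshold $\varepsilon_B$.

In conclusion, we have obtained the coherence length of an interacting dark-soliton gas from exact solutions of the Gross-Pitaevskii equation, with an exponentially small error in the correlation function. The length is constant in time and fixed by the soliton content. The same equation (8) governs well-separated phase defects and the smooth phase fluctuations of strongly overlapping solitons.

---

[1] D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **85**, 3745 (2000).

[2] W. H. Zurek, Phys. Rev. Lett. **102**, 105702 (2009); B. Damski and W. H. Zurek, Phys. Rev. Lett. **104**, 160404 (2010).

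[3] E. Witkowska, P. Deuar, M. Gajda, and K. Rzążewski, arXiv:1101.0728; Phys. Rev. Lett. **106**, 135301 (2011).

[4] T. Karpiuk *et al.*, Phys. Rev. Lett. **109**, 205302 (2012).

[5] M. Schmidt, S. Erne, B. Nowak, D. Sexty, and T. Gasenzer, New J. Phys. **14**, 075005 (2012).

[6] G. A. El, Phys. Lett. A **311**, 374 (2003); T. Congy, G. El, and G. Roberti, Phys. Rev. E **103**, 042201 (2021); A. Tovbis and F. Wang, arXiv:2503.01132.

[7] T. Bonnemain, B. Doyon, and G. A. El, J. Phys. A **55**, 374004 (2022).

[8] M. Bertola, D.-S. Wang, P. Yan, and D. Zhu, arXiv:2605.18651; D. Yan, X. Geng, and M. Chen, arXiv:2606.22438.

[9] B. Doyon, arXiv:2605.18093.

[10] K. K. Kozlowski, J. M. Maillet, and N. A. Slavnov, arXiv:1102.1858; O. I. Pâţu and A. Klümper, arXiv:1211.4200.

[11] B. Doyon and J. Myers, Ann. Henri Poincaré **21**, 255 (2020); G. Del Vecchio Del Vecchio, M. Kormos, B. Doyon, and A. Bastianello, arXiv:2305.10495.

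[12] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973); R. Hirota, in *Bäcklund Transformations*, Lecture Notes in Mathematics **515** (Springer, 1976).

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 3 and 4.

[14] A. Kuijlaars and A. Tovbis, Nonlinearity **34**, 7227 (2021).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3. An analytic function bounded by $M$ in a domain, and by $m$ on a boundary arc, is bounded by $m^\omega M^{1-\omega}$, where $\omega$ is the harmonic measure of the arc. We apply this to the slit disc.
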